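\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\MST}{\mathrm{MST}}
\newcommand{\inn}{\mathrm{in}}
\newcommand{\out}{\mathrm{out}}

\begin{document}

\title{Bounded-Angle Spanning Trees:\\ Lighter Trees for Quadrants and Halfplanes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A spanning tree of a planar point set is an $\alpha$-ST if the edges at each point fit in a wedge of angle $\alpha$. We study how much heavier than the Euclidean MST such a tree must be. We show that every point set has a $\pi/2$-ST of weight at most $14/3$ times that of its MST, and a $\pi$-ST of weight at most $9/5$ times that of its MST. The previous bounds were $10$ and $2$.

The first bound rests on a geometric theorem: {\em any} sequence of disjoint triplets of points has a $\pi/2$-ST consisting of two edges within each triplet and one edge between each two consecutive triplets. Neither the angle nor the size of the groups can be reduced. We also show that the ratio $2$, the lower bound given by collinear points, cannot be attained for any $\alpha<2\pi/3$.
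\end{abstract}

\section{Introduction}

Let $P$ be a set of $n$ points in the plane. A spanning tree of $P$ is an $\alpha$-ST if, for each $p\in P$, some closed wedge of angle $\alpha$ with apex $p$ contains all the edges at $p$. A lightest $\alpha$-ST is called an $\alpha$-MST. These trees were introduced by Aschner and Katz~\cite{AK17} as a model for networks of directional antennas, in which two transceivers communicate only if each lies in the other's wedge. The price of the angular constraint is
\[
\rho(\alpha)=\sup_P \frac{wt(\alpha\mbox{-MST of }P)}{wt(\MST\mbox{ of }P)}\,.
\]
Although an $\alpha$-ST exists whenever $\alpha\ge\pi/3$ (see, e.g.,~\cite{CKLR11}), $\rho(\alpha)$ is infinite for $\alpha<\pi/2$~\cite{AK17,AKM13}.

Aschner and Katz proved that $\rho(\pi/2)\le16$, $\rho(2\pi/3)\le6$, and $\rho(\pi)\le2$. The bound for $2\pi/3$ follows from their theorem that triplets of $2\pi/3$-wedges can be oriented, independently, so that any two triplets are connected. This bound was reduced to $16/3$ by Biniaz et al.~\cite{BBLM20}, and then to $4$ by Ashur and Katz~\cite{AK20}, who use pairs instead of triplets and let the orientation of a pair depend on the other pairs. For $\pi/2$, Biniaz, Daliri, and Moradpour~\cite{BDM22} reduced the bound to $10$. For $\pi$, we know of no earlier bound below $2$. In the other direction, equally spaced collinear points give $\rho(\alpha)\ge2$ for all $\alpha<\pi$~\cite{AK17,BBLM20}.

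These constructions begin by replacing the MST with a Hamiltonian path or cycle, a step that alone may cost a factor arbitrarily close to $2$~\cite{FKKRY97}. Ours work on the MST itself, as is customary for bounded-degree spanning trees~\cite{C04,KRY96}.

\paragraph{Our results.}
In Section~\ref{sec:triplets} we prove that any sequence of triplets can be connected, in the given order, with wedges of angle $\pi/2$. As in~\cite{AK20}, the orientations are not independent. In Section~\ref{sec:apx} we combine this theorem with a partition of the MST into triplets to obtain $\rho(\pi/2)\le14/3$. In the same section we prove, by a different construction, that $\rho(\pi)\le9/5$. In particular, $\rho$ has a jump at $\pi$.

The best statement consistent with the earlier lower bounds would be that $\rho(\alpha)=2$ throughout $[\pi/2,\pi)$. In Section~\ref{sec:lower} we disprove it: $\rho(\alpha)>2.001$ for every $\alpha\in[\pi/2,2\pi/3)$. We do not determine $\rho(\pi/2)$ or $\rho(\pi)$, and we leave open whether $\rho(2\pi/3)=2$.

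\section{$\boldsymbol{\alpha=\frac{\pi}{2}}$}\label{sec:triplets}

{\bf Notation.}
Directions are measured in degrees modulo $360$, $u_\theta$ is the unit vector of direction $\theta$, and $[\theta_1,\theta_2]$ is the closed counterclockwise arc from $\theta_1$ to $\theta_2$. The ray from $p$ in direction $\theta$ is denoted by $(p,\theta)$. A point $o$ is {\em left} of this ray if $\det(u_\theta,o-p)\ge0$, and {\em right} of it if $\det(u_\theta,o-p)\le0$. Thus $p$ itself is both. If $o\ne p$ and $\varphi$ is the direction from $p$ to $o$, then
\begin{equation}\label{eq:side}
o \mbox{ is left of } (p,\theta) \iff \theta\in[\varphi-180,\varphi],\qquad
o \mbox{ is right of } (p,\theta) \iff \theta\in[\varphi,\varphi+180].
\end{equation}
A set of directions is {\em balanced} if no open half-circle contains it. Notice that the edges at a point fit in a $\pi/2$-wedge if and only if every two of them form an angle of at most $90$.

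\subsection{The basic gadgets}

A {\em gadget} is a subdivision of the circle of directions into finitely many closed arcs of positive length, together with a point, called the {\em apex}, for each arc. We require that whenever an arc with apex $p$ ends at $\theta$ and the next arc has apex $p'$, the point $p$ is left of $(p',\theta)$. The {\em rays} of the gadget are the rays $(p,\theta)$ such that $\theta$ lies in an arc with apex $p$.

Two gadgets $F$ and $G$ with no common apex are {\em connected} if there are a ray $(p,\theta)$ of $F$ and a ray $(q,\theta+180)$ of $G$, such that $q$ lies on $(p,\theta)$.

We use three kinds of gadgets. The {\em extreme gadget} $E(S)$ of a set $S$ assigns the direction $\theta$ to the vertices $p$ of the convex hull of $S$ that minimize $\langle p,u_\theta\rangle$. When the apex changes at $\theta$ from $p$ to $p'$, the vector $p-p'$ has direction $\theta+90$, as required. A ray $(p,\theta)$ of $E(S)$ forms an angle of at most $90$ with every segment from $p$ to another point of $S$. (The same observation underlies the acute paths of Fekete and Woeginger~\cite{FW97}.)

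The other two gadgets are defined for a triangle $zxy$ with an obtuse, possibly straight, angle at $y$. Let $\beta=\angle z$ and $\gamma=\angle x$, so $\beta+\gamma<90$. After an isometry, the direction from $z$ to $x$ is $0$, from $z$ to $y$ is $\beta$, and from $x$ to $y$ is $180-\gamma$. The arcs are as follows.
\[
\begin{array}{c|ccc}
 & z & x & y\\ \hline
G_1 & [0,90] & [90,180] & [180,360]\\
G_2 & [0,90] & [90,270-\gamma] & [270-\gamma,360]
\end{array}
\]
By~\eqref{eq:side}, both are gadgets. ($G_1$ is essentially the four-point gadget of Aschner et al.~\cite{AKM13}, with two of its points merged.)

A set $B$ of directions is a {\em left set} of a gadget if there is a point $o$, the {\em witness}, such that for each $\theta\in B$, $o$ is left of some ray of the gadget of direction $\theta$. {\em Right sets} are defined analogously. Put
\[
K(t)=[t,t+180]\cup\{t+270\}.
\]
A gadget is {\em regular} if it has the following two properties.

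\smallskip\noindent
{\bf Property L.} For some $t$, $K(t)$ is a left set, and for each $t'\in(t-90,t)$, $K(t')$ contains a balanced left set.

\smallskip\noindent
{\bf Property R.} For some $t$, $K(t)$ is a right set, and for each $t'\in(t,t+90)$, $K(t')$ contains a balanced right set.

\smallskip\noindent
A reflection exchanges the two properties, so isometries preserve regularity.

\begin{claim}\label{clm:K}
If the angle between the directions $t$ and $t'$ is $0$ or at least $90$, then $K(t)\cap K(t')$ is balanced. Consequently, if $K(t)$ and $K(t+90)$ are both left sets, then Property~L holds, and if both are right sets, then Property~R holds.
\end{claim}

\begin{proof}
The case $t=t'$ is clear. Otherwise, assume w.l.o.g.\ that $t=0$ and $90\le t'\le180$. The intersection contains $t'-90$, $180$, and $270$, and the gaps between these directions are at most $180$.

For Property~L take the parameter $t$ and the sets $K(t')\cap K(t+90)$. For Property~R take the parameter $t+90$ and the sets $K(t')\cap K(t)$.
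\end{proof}

\begin{claim}\label{clm:regular}
The gadgets $G_1$, $G_2$, and $E(S)$ for $|S|\in\{1,2\}$ are regular.
\end{claim}

\begin{proof}
If $|S|=1$, then every set is both left and right. For $S=\{z,x\}$, let the direction from $z$ to $x$ be $0$. The following sets, listed with their witnesses, are read off from~\eqref{eq:side}.
\[
\begin{array}{c|l|l}
 & \mbox{left sets} & \mbox{right sets}\\ \hline
E(\{z,x\}) & x:\ [90,360] & z:\ [180,450]\\ \hline
G_1 & x:\ [90,360-\gamma]\cup\{0\} & z:\ [180+\beta,450]\cup\{180\}\\
    & y:\ [180,360]\cup\{90\} & y:\ [180,360]\cup\{90\}\\ \hline
G_2 & x:\ [90,360-\gamma]\cup\{0\} & z:\ [180,450]\\
    & y:\ [270-\gamma,360]\cup\{90\} &
\end{array}
\]
In all three gadgets $K(180)$ and $K(270)$ are right sets, and in the first two $K(90)$ and $K(180)$ are left sets. By Claim~\ref{clm:K}, only Property~L for $G_2$ remains.

Here $K(90)$ is a left set. Let $0<r<90$ and consider $K(90-r)=[90-r,270-r]\cup\{360-r\}$. If $r\ge\gamma$, its subset $\{180-r,360-r\}$ is a left set with witness $x$. If $r<\gamma$, its subset $\{90,270-r,360-r\}$ is a left set with witness $y$. Both subsets are balanced.
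\end{proof}

\subsection{Two regular gadgets are connected}

\begin{lemma}\label{lem:connected}
Let $F$ be a regular gadget, and let $G$ be either a regular gadget or the extreme gadget of a triplet. If $F$ and $G$ have no common apex, then they are connected.
\end{lemma}

\begin{proof}
Let $G'$ be $G$ rotated by $180$ about some point. We first show that $F$ and $G'$ have a common balanced left set and a common balanced right set.

{\bf Case (i):} $G'$ is regular. Let $t$ and $t'$ be the parameters in Property~L for the two gadgets. If Claim~\ref{clm:K} applies, take $K(t)\cap K(t')$. Otherwise, w.l.o.g., $t'\in(t-90,t)$. The gadget with parameter $t$ then has a balanced left set contained in $K(t')$, and this is a left set of the other gadget too. Right sets are treated symmetrically.

{\bf Case (ii):} $G'=E(S)$, for a triplet $S$. It suffices to show that every $K(t)$ contains a balanced left set and a balanced right set of $G'$. Consider the bounding box of $S$ with sides in directions $t$ and $t+90$. It has four sides and the hull has at most three vertices, so some hull vertex $p$ is a corner of the box. Rotate the plane so that the box is axis-parallel and $p$ is its lower left corner. The rotated $K(t)$ contains the four axis directions, and $(p,0)$ and $(p,90)$ are rays of $G'$. An apex for the direction $180$ is left of $(p,0)$, so it witnesses that $\{0,180\}$ is a left set. An apex for the direction $270$ is right of $(p,90)$, so it witnesses that $\{90,270\}$ is a right set.

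\smallskip
Now, for rays $(p,\theta)$ of $F$ and $(q,\theta+180)$ of $G$, put
\[
h(\theta)=\det(u_\theta,q-p).
\]
This is a periodic, piecewise smooth function, which may have several values at the finitely many directions where an apex changes. By the definition of a gadget, a change of $p$ or of $q$ does not decrease $h$. Thus, at each $\theta$, the smallest value is the left limit and the largest is the right limit.

Let $B$ be a common balanced left set of $F$ and $G'$. Let $o$ be a witness for $B$ in $F$, and let $o'$ be a witness for $B+180$ in $G$. Since $B$ is balanced, some $\theta\in B$ satisfies $\det(u_\theta,o'-o)\ge0$. For the corresponding rays,
\[
h(\theta)=\det(u_\theta,o-p)+\det(u_\theta,o'-o)+\det(u_{\theta+180},o'-q)\ge0 .
\]
In the same way, the common right set yields a value $h\le0$.

Assume that $F$ and $G$ are not connected. Then, at each zero of a smooth piece of $h$, the vector $q-p$ has direction $\theta+180$, so the derivative $-\langle u_\theta,q-p\rangle$ of this piece is positive. Hence $h$ is positive immediately after any direction at which it has a nonnegative value. From there on it remains positive, since it can neither jump down nor descend to zero along a piece. By periodicity all values of $h$ are positive -- contradiction.
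\end{proof}

\subsection{Any sequence of triplets can be connected}

Let $S_0,S_1,\ldots,S_m$ be disjoint sets of points, where $S_0$ has one or two points and the others are triplets. A {\em chain} on this sequence is a $\pi/2$-ST of the union, together with points $\out(S_i)\in S_i$, for $i\ge0$, and $\inn(S_i)\in S_i$, for $i\ge1$. Its edges are the {\em inner-edges}, which form a spanning path in each $S_i$, and the {\em connecting-edges} from $\out(S_{i-1})$ to $\inn(S_i)$. Moreover, each triplet must satisfy at least one of the following conditions:
\begin{enumerate}
\item[(a)] $\inn(S_i)$ and $\out(S_i)$ are the two ends of its inner path;
\item[(b)] its inner-edges are a longest side and a shortest side of its triangle.
\end{enumerate}

\begin{theorem}\label{thm:chain}
Every such sequence $S_0,\ldots,S_m$ has a chain, and one can be found in $O(m)$ time.
\end{theorem}

\begin{proof}
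Call a ray $(p,\theta)$ an {\em exit} of $S_i$ if there is a chain on $S_0,\ldots,S_i$ with $\out(S_i)=p$, in which the ray forms an angle of at most $90$ with every edge at $p$. Different exits may use different chains. We prove by induction that there is a regular gadget all of whose rays are exits of $S_i$. For $i=0$, take $E(S_0)$.

Let $S=S_i$, $i\ge1$. Call a ray $(q,\theta)$, $q\in S$, an {\em entry} if it passes through a point $p$ such that $(p,\theta+180)$ is an exit of $S_{i-1}$. By the induction hypothesis and Lemma~\ref{lem:connected}, $E(S)$ has an entry among its rays, and so does every regular gadget with apexes in $S$. To show that a ray is an exit of $S$, it suffices to find an entry and an inner path such that (a) or (b) holds, and all angles formed at points of $S$ by the path and the two rays are at most $90$.

Fix an entry $e$ among the rays of $E(S)$, and let $q$ be its apex. Recall that $e$ forms an angle of at most $90$ with both sides of the triangle at $q$.

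{\bf Case (i):} The angles of the triangle at the other two points are at most $90$. Let $(q'',\theta)$ be a ray of $E(S\setminus\{q\})$, and let $q'$ be the third point. The entry $e$ and the path $qq'q''$ show that this ray is an exit, with condition~(a).

\smallskip
In the remaining cases the angle at some $y\ne q$ is obtuse. Name the other two points so that $|xy|\le|zy|$, and place the triangle as in the definition of $G_1$ and $G_2$. We use two inner paths, both with an acute middle angle. The path $zxy$ satisfies (b). The directions that form an angle of at most $90$ with its edges are
\[
[-90,90] \mbox{ at } z,\qquad [90,270-\gamma] \mbox{ at } x,\qquad [270-\gamma,450-\gamma] \mbox{ at } y .
\]
The path $xzy$ will be used only with one ray at $x$ and the other at $y$, so that (a) holds. It allows the directions $[90,270]$ at $x$ and $[180,270]$ at $y$.

{\bf Case (ii):} $q=x$. We show that all rays of $G_1$ are exits. For the rays at $z$, and for those at $y$ with direction in $[270,360]$, use $e$ and $zxy$. For the rays at $y$ with direction in $[180,270]$, use $e$ and $xzy$.

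For the rays at $x$, take instead an entry $e'$ among the rays of $G_1$. If $e'$ has apex $y$ and direction in $[180,270]$, use $xzy$; otherwise use $zxy$. If $e'$ also has apex $x$, then both directions lie in $[90,180]$, so the angle between the two rays is at most $90$.

{\bf Case (iii):} $q=z$. We show that all rays of $G_2$ are exits. The path $zxy$ allows each of them. For the rays at $x$ and at $y$, use $e$. For the rays at $z$, use an entry $e'$ among the rays of $G_2$. If $e'$ also has apex $z$, then both directions lie in $[0,90]$.

\smallskip
By Claim~\ref{clm:regular}, this completes the induction, so a chain exists. There are $O(1)$ choices for the inner path and the points $\inn$ and $\out$ of each set, and each constraint involves at most three consecutive sets. Hence dynamic programming finds a chain in linear time.
\end{proof}

\paragraph{Remark.}
The theorem is tight in both parameters, even without conditions (a) and (b). If $S_1$ is collinear and $S_2$ is far away in the perpendicular direction, then the edge between them forms an angle arbitrarily close to $90$ with an inner-edge of $S_1$. And if pairs are used instead of triplets, then no $\alpha<2\pi/3$ suffices: take a horizontal pair whose two neighbors in the sequence are far away, in directions $60$ and $-60$.

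\section{Approximating the $\boldsymbol{\alpha}$-MST}\label{sec:apx}

Let $T$ be a MST of $P$ of maximum degree at most $5$; such a tree always exists~\cite{MS92}. We root $T$ at a leaf. Recall that adjacent edges of a MST form an angle of at least $60$, and that non-adjacent edges are disjoint segments.

\subsection{$\boldsymbol{\alpha=\pi/2}$}

Like~\cite{AK17}, we partition $P$ into small groups and connect them along a tour. However, we choose the groups first, so that they rarely share edges of $T$, and only then construct the tour.

Let $d(\cdot,\cdot)$ denote the distance in $T$, which is at least the Euclidean distance. Let $w(S)$ be the weight of the smallest subtree of $T$ containing $S$. For a triplet $S$, this subtree consists of three {\em legs}, possibly of length zero, from a common {\em center} to the points of $S$. Let $\mu(S)$ be the median of their lengths.

\paragraph{The partition.}
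We process $T$ bottom-up. Each vertex sends to its parent at most one {\em item}, which is either a {\em single} point or a {\em pair} of points of its subtree. The {\em junction} of a pair is the vertex at which it was formed, and its {\em stem} is the path from the junction to the current vertex. The items at a vertex $v$ are those sent by its children and the single $v$. We perform the following steps.
\begin{enumerate}
\item While there are at least three pairs, {\em split}: take three pairs, and add the two points of one of them to the other two, one to each. The details are given below.
\item If a pair remains, form a triplet from $v$ and a remaining pair with the longest stem.
\item If both a pair and a single remain, form a triplet from them.
\item While there are at least three singles, form a triplet from three of them. If two singles remain, make them a pair.
\end{enumerate}
At most one item is left, and it is sent to the parent of $v$. Let $S_0$ be the set of at most two points left at the root.

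With each triplet we associate a {\em reserved path} in $T$. The triplets of Steps 2--4 are called {\em ordinary}, and the reserved path of such a triplet is the union of its two longest legs.

Consider a split at $v$. For $i=1,2,3$, let $\{p_i,p_i'\}$ be the $i$'th pair, $v_i$ the child that sent it, and $j_i$ its junction. Put
\[
a_i=d(j_i,p_i),\qquad a_i'=d(j_i,p_i'),\qquad b_i=d(j_i,v),\qquad \delta_i=d(j_i,v_i),
\]
where the points are named so that $a_i\ge a_i'$. Among the three cyclic renumberings of the pairs, choose one that minimizes
\begin{equation}\label{eq:split}
2b_3+a_1+a_2+a_3'+\delta_3 .
\end{equation}
Form the triplet $\{p_1,p_1',p_3\}$, with reserved path from $p_1$ to $p_3$, and the triplet $\{p_2,p_2',p_3'\}$, with reserved path from $p_2$ to $v_3$.

In all cases, the reserved path of a triplet $S$ consists of one full leg and an initial part of a second leg, and the full leg is at least as long as the third one. Let $\delta(S)$ be the length of the unreserved part of the second leg. It is $\delta_3+a_3'$ for the second triplet of a split, and $0$ otherwise. The {\em charge} of $S$ is
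\[
\chi(S)=2w(S)+\max\{\mu(S),\delta(S)\}.
\]

\begin{claim}\label{clm:charge}
$2w(S_0)+\sum_S\chi(S)\le\frac83\,wt(T)$, where the sum is over all triplets.
\end{claim}

\begin{proof}
Let $S$ be ordinary, and let $\ell(S)$ be the length of its longest leg. Since $w(S)\ge\ell(S)+\mu(S)$ and $\ell(S)\ge\mu(S)$,
\begin{equation}\label{eq:ordinary}
\chi(S)\le\tfrac83w(S)-\tfrac13\ell(S).
\end{equation}

For a split, put $W=\sum_i(a_i+a_i'+b_i)$. The subtrees of its two triplets have total weight $W+b_3$, and their median legs have lengths at most $a_1$ and $a_2$. So their total charge is at most $2W$ plus the quantity~\eqref{eq:split}. Bounding this quantity by its average over the three renumberings, the total charge is at most
\begin{equation}\label{eq:splitcharge}
2W+\tfrac13\sum_i(2b_i+2a_i+a_i'+\delta_i)\ \le\ \tfrac83W+\tfrac13\sum_i\delta_i .
\end{equation}

If $\delta_i>0$, then the $i$'th pair was formed strictly below $v_i$ and survived the steps at $v_i$. Hence Step~2 at $v_i$ formed a triplet $S$ from $v_i$ and another pair, whose stem has length at least $\delta_i$. This stem is a leg of $S$, so $\ell(S)\ge\delta_i$. Since $v_i$ sends only one item, $S$ is used in this way at most once. Thus the negative terms in~\eqref{eq:ordinary} cancel the terms $\delta_i/3$ in~\eqref{eq:splitcharge}.

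Finally, each edge of $T$ carries at most one item. Therefore $w(S_0)$, the weights $w(S)$ of the ordinary triplets, and the weights $W$ of the splits add up to at most $wt(T)$.
\end{proof}

\paragraph{The tour.}
Take two copies of each edge of $T$. For each triplet, delete one copy of each edge of its reserved path, and add a {\em virtual} edge between the ends of this path. All degrees remain even. The only edges of $T$ that lie on more than one reserved path are the edges $vv_3$ of the splits, each of which lies on two. For such an edge, $v$ is still joined to $p_1$ and $v_3$ to $p_3$, and $p_1p_3$ is a virtual edge. So the multigraph is connected and has an Eulerian tour.

Start the tour at a point $t_0$, chosen in $S_0$ if $S_0\neq\emptyset$. Number the triplets $S_1,\ldots,S_m$ in the order in which their virtual edges are traversed, and let the $i$'th virtual edge be traversed from $s_i$ to $t_i$. The parts of the tour between virtual edges are walks in $T$, so
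\begin{equation}\label{eq:tour}
\sum_{i=1}^m d(t_{i-1},s_i)\le 2wt(T)-\sum_{i=1}^m d(s_i,t_i).
\end{equation}
Our $\pi/2$-ST is the chain on $S_0,\ldots,S_m$ given by Theorem~\ref{thm:chain}. (If $S_0$ is empty, we use an auxiliary point in its place and then delete this leaf.) Let $I_i$ be the weight of the inner-edges of $S_i$.

\begin{claim}\label{clm:local}
For $i\ge1$, \ $d(s_i,\inn(S_i))+I_i+d(\out(S_i),t_i)\le d(s_i,t_i)+\chi(S_i)$.
\end{claim}

\begin{proof}
We omit the index $i$. If (a) holds, then the left side is at most the length of a walk in $T$ from $s$ to $t$ that visits the three points in the order of the inner path. Routing each of the four steps through the center, which lies on the path from $s$ to $t$, gives the bound $d(s,t)+2w(S)$.

Assume that (b) holds. The longest side is at most the sum of the two longest legs, and the shortest side is at most the sum of the two shortest legs. So $I\le w(S)+\mu(S)$. The end of the reserved path on the full leg is within distance $w(S)$ of all points of $S$, and the other end is within distance $\max\{d(s,t),\delta(S)\}$ of all of them. The left side is therefore at most $2w(S)+\mu(S)+\max\{d(s,t),\delta(S)\}$. The claim follows, since $d(s,t)\ge\mu(S)$.
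\end{proof}

Bound the $i$'th connecting-edge by $d(\out(S_{i-1}),t_{i-1})+d(t_{i-1},s_i)+d(s_i,\inn(S_i))$. If $S_0\ne\emptyset$, then $I_0+d(\out(S_0),t_0)\le2w(S_0)$. By~\eqref{eq:tour} and the two claims, the weight of the chain is at most
\[
2wt(T)+2w(S_0)+\sum_{i=1}^m\chi(S_i)\ \le\ \tfrac{14}{3}\,wt(T).
\]

\subsection{$\boldsymbol{\alpha=\pi}$}

A point of degree at most two satisfies the angular constraint. We deal with the other points by matching them to neighbors, so that two matched points use complementary halfplanes.

Let $T'$ be a spanning tree of $P$, and let $M$ be a matching whose edges belong to both $T'$ and $T$. The edges of $T'\setminus M$ are called {\em links}. For $e\in M$, let $k_e$ be the number of links adjacent to $e$. The {\em cost} of $(T',M)$ is
\[
wt(T')+\sum_{e\in M}\lfloor k_e/2\rfloor\,|e| .
\]

\begin{lemma}\label{lem:halfplanes}
If every unmatched point has degree at most two in $T'$, then $P$ has a $\pi$-ST whose weight is at most the cost of $(T',M)$.
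\end{lemma}

\begin{proof}
For each $e\in M$, partition the plane along the line containing $e$ into two {\em sides}, one closed and one open. We assign one side to each endpoint of $e$. Each link adjacent to $e$ will end at the endpoint whose side contains the other end of the link.

If a link joins $e,f\in M$, then one of them lies within a single side of the other. Indeed, otherwise their lines cross at a point that belongs to both segments. Direct the link from $e$ to $f$, where $f$ lies within a side of $e$. Since $T'$ is a tree, we can process the edges of $M$ in an order consistent with these directions.

When $e$ is processed, each link adjacent to it determines a side of $e$. If the link leads to an unmatched point, this is the side containing that point. If it is directed from $e$ to $f$, this is the side containing $f$. If it is directed from $f$ to $e$, this is the side containing its end in $f$, which has already been fixed. Thus each of these links has to move to the other endpoint of $e$ under exactly one of the two possible assignments. We choose an assignment that moves at most $\lfloor k_e/2\rfloor$ links. Each move adds at most $|e|$ to the weight.

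The result is a spanning tree. The edges at a matched point lie in the closure of its side, and the degree of an unmatched point has not changed.
\end{proof}

We construct $(T',M)$ top-down, starting from $(T,\emptyset)$ at the root. When a vertex $v$ is processed, its subtree is still untouched and is attached to the rest of the tree by a single link at $v$ (unless $v$ is the root). Let $m\le4$ be the number of children of $v$. If $m\le1$, we leave $v$ unmatched and process its child, if any.

Otherwise, let $c$ be a nearest child of $v$, put $h=|vc|$, and let $m'\le4$ be the number of children of $c$. If $m'>0$, let $c'$ be a nearest child of $c$ and put $\xi=|cc'|/h$. We perform one of two operations.

\smallskip\noindent
{\bf Operation A.} Add $vc$ to $M$. Then process the other children of $v$ and the children of $c$. The operation adds $\lfloor(m+m')/2\rfloor h$ to the cost.

\smallskip\noindent
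{\bf Operation B.} For each child $b\ne c$ of $v$, replace the link $vb$ by $cb$, an exchange familiar from bounded-degree trees~\cite{KRY96}. Now $v$ has degree two and remains unmatched. Add $cc'$ to $M$. Then process the other children, in $T$, of $v$ and of $c$, and the children of $c'$. At most $m+(m'-1)+4$ links are adjacent to $cc'$, so the operation adds at most
\[
\bigl(\kappa_m+\lfloor(m+m'+3)/2\rfloor\,\xi\bigr)h
\]
to the cost, where $\kappa_mh$ bounds the increase in $wt(T')$.

\smallskip
By the triangle inequality, each replacement costs at most $h$, so we may take $\kappa_2=1$ and $\kappa_3=2$. If $m=4$, then $v$ has degree $5$ in $T$, and angles between consecutive edges at $v$ are at most $120$. At least one of the two edges consecutive to $vc$ leads to a child $b$. With $l=|vb|\ge h$, we have $|cb|^2\le l^2+lh+h^2\le(l+\frac34h)^2$. So we may take $\kappa_4=11/4$.

\begin{claim}
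One of the two operations adds to the cost at most $4/5$ of the total weight of the edges of $T$ from $v$ and from $c$ to their children.
\end{claim}

\begin{proof}
If $m'<m$, then Operation~A adds at most $(m-1)h\le\frac45mh$. Otherwise, these edges have weight at least $(m+m'\xi)h$. The following table lists the two bounds on the increase, in units of $h$, and the values of $\xi$ for which each is at most $\frac45(m+m'\xi)$.
\[
\begin{array}{c|cl|cl}
(m,m') & \mbox{A} & \mbox{suffices if} & \mbox{B} & \mbox{suffices if}\\ \hline
(2,2) & 2 & \xi\ge1/4  & 1+3\xi & \xi\le3/7\\
(2,3) & 2 & \xi\ge1/6  & 1+4\xi & \xi\le3/8\\
(2,4) & 3 & \xi\ge7/16 & 1+4\xi & \xi\le3/4\\
(3,3) & 3 & \xi\ge1/4  & 2+4\xi & \xi\le1/4\\
(3,4) & 3 & \xi\ge3/16 & 2+5\xi & \xi\le2/9\\
(4,4) & 4 & \xi\ge1/4  & 11/4+5\xi & \xi\le1/4
\end{array}
\]
In each row the two ranges cover all values of $\xi$.
\end{proof}

We always perform an operation as in the claim. The vertex $c$ is never processed itself, so no edge of $T$ is charged twice. Moreover, later operations do not change the number of links at an edge already in $M$, or at a vertex already left unmatched. Hence the final cost is at most $\frac95wt(T)$, and Lemma~\ref{lem:halfplanes} applies.

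Each step of the two constructions in this section takes constant time per vertex. We have thus proved the following.

\begin{theorem}\label{thm:apx}
Every set $P$ of $n$ points in the plane has (i) a $\pi/2$-ST of weight at most $\frac{14}{3}\cdot wt(\MST)$, and (ii) a $\pi$-ST of weight at most $\frac95\cdot wt(\MST)$. Given a MST of $P$ of maximum degree at most $5$, both trees can be computed in $O(n)$ time.
\end{theorem}

\paragraph{Remark.}
Since no $\alpha$-ST is lighter than the MST, these trees are a $14/3$-approximation of the $\pi/2$-MST and a $9/5$-approximation of the $\pi$-MST.

\section{A lower bound for $\boldsymbol{\alpha<2\pi/3}$}\label{sec:lower}

Let $N$ be large. Put $x_0=0$ and $x_i=14-10/2^{i-1}$ for $i\ge1$. The $i$'th {\em gap} is the interval $(x_{i-1},x_i)$, and $g_i$ is its length. Thus $g_1=4$, $g_2=5$, and $g_{i+1}=g_i/2$ for $i\ge2$. Put $\varepsilon=3g_{N-1}$.

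A spanning tree of $\{x_0,\ldots,x_N\}$ is {\em one-sided} if each point has all its neighbors to its right (type R) or all its neighbors to its left (type L).

\begin{lemma}\label{lem:arm}
Let $\tau$ be a one-sided tree. If $x_1$ has type R, then $wt(\tau)\ge2x_N-\frac23-\varepsilon$. If $x_1$ has type L, then $wt(\tau)\ge2x_N-\frac{10}{3}-\varepsilon$, and $x_0$ is adjacent to $x_1$ and to at least one other point.
\end{lemma}

\begin{proof}
Let $c_i\ge1$ be the number of edges that span the $i$'th gap. Consider $s$ consecutive points among $x_1,\ldots,x_{N-1}$, at least one of which is an endpoint of this gap. Assume that those to the left of the gap have type R and those to its right have type L. Then
\begin{equation}\label{eq:count}
c_i\ge s+1 .
\end{equation}
Indeed, contract all the points preceding them to one vertex, and all the points following them to another. This gives a connected graph on $s+2$ vertices, each of whose non-loop edges spans the gap.

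For $1\le j\le N$, put $D_j=\varepsilon+\sum_{i=j+1}^N(c_i-2)g_i$, and write $g=g_{j+1}$. We prove by downward induction that $D_j\ge-\frac23g$, and that $D_j\ge\frac23g$ if $x_j$ has type R. For $j\ge N-2$, we have $D_j\ge\varepsilon-2g\ge g$.

Let $j\le N-3$. If $x_{j+1}$ has type R, then $D_j\ge-g+g/3$. If it has type L, then $c_{j+1}\ge2$ by~\eqref{eq:count}, and $D_j\ge-g/3$. This proves the first bound. For the second, apply~\eqref{eq:count} according to the types of $x_j,x_{j+1},\ldots$
\begin{itemize}
\item RL: here $c_{j+1}\ge3$, so $D_j\ge g-g/3$.
\item RRL: here $c_{j+1}\ge2$ and $c_{j+2}\ge4$, so $D_j\ge g-g/6$.
\item RRR: here $c_{j+1}\ge2$ and $c_{j+2}\ge3$, so $D_j\ge g/2+g/6$.
\end{itemize}

Now, $wt(\tau)-2x_N=4(c_1-2)+D_1-\varepsilon$. If $x_1$ has type R, this is at least $-4+\frac{10}{3}-\varepsilon$. If $x_1$ has type L, then its only neighbor is $x_0$, and $c_1\ge2$ by~\eqref{eq:count}. So $x_0$ has another neighbor, and the difference is at least $-\frac{10}{3}-\varepsilon$.
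\end{proof}

\begin{theorem}\label{thm:lower}
There is a set $P$ of points in the plane such that, for every $\alpha<2\pi/3$, every $\alpha$-ST of $P$ has weight greater than $2.001\cdot wt(\MST)$.
\end{theorem}

\begin{proof}
Take three rays from a point $o$, at angles of $120$ from each other. The set $P$ consists of $o$ and three {\em arms}, each formed by the points at distances $x_1,\ldots,x_N$ from $o$ on one of the rays. Then $wt(\MST)\le3x_N<42$.

Root an $\alpha$-ST of $P$ at $o$. For each arm, define a tree $\tau$ on $\{x_0,\ldots,x_N\}$ by joining each point of the arm to its parent, if the parent is in the arm, and to $x_0$ otherwise. At a point of the arm, an edge leading outwards along the arm forms an angle greater than $120$ with an edge leading inwards or to another arm. So $\tau$ is one-sided. Each edge of the $\alpha$-ST corresponds to exactly one edge in one of the three trees, and is at least as long as that edge.

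Since $\alpha<2\pi/3$, two of the arms contain no neighbor of $o$. In such an arm, an edge $x_0x_i$ of $\tau$ corresponds to an edge leading to another arm, whose length is at least $\sqrt{x_i^2+4x_i+16}$. The function $\sqrt{x^2+4x+16}-x$ is decreasing, exceeds $2.92$ at $x=4$, and exceeds $2.37$ at $x=14$. By Lemma~\ref{lem:arm}, the edges corresponding to such an arm weigh at least
\[
2x_N-\varepsilon+\min\bigl\{-\tfrac23+2.37,\ -\tfrac{10}{3}+2.92+2.37\bigr\}\ >\ 2x_N+1.7-\varepsilon .
\]
Those corresponding to the third arm weigh at least $2x_N-\frac{10}{3}-\varepsilon$. Choose $N$ so that $\varepsilon<0.002$. Then the total weight exceeds $6x_N+0.06>2.001\cdot wt(\MST)$.
\end{proof}

\end{document}
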